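# Node connectivity augmentation by one is fixed parameter tractable for all connectivities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Connectivity Augmentation ($k$-CA) problem, a $(k-1)$-connected graph has to be made $k$-connected by a cheapest set of at most $p$ links from a given list. We solve $k$-CA and its rooted variant $k$-OCA, with arbitrary costs, in time $\min\{p,k\}^{O(p)}\cdot n^{O(1)}$. Thus $k$-CA is fixed parameter tractable in $p$ alone, and is solvable in single exponential time for every fixed $k$. We also give a kernel whose size is polynomial in $p$ and independent of $k$. For general $k$, the best previous running time was $(p+k)^{O(p)}\cdot n^{O(1)}$, for unit costs only. The bound $p^{O(p)}\cdot n^{O(1)}$ extends to symmetric crossing biset families and to directed graphs. Finally, we show that improving it to $p^{o(p)}\cdot n^{O(1)}$ would give a corresponding improvement over exhaustive search for sparse binary constraint satisfaction.

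**Keywords:** node connectivity augmentation, crossing biset family, parameterized algorithm, kernel

## 1 Introduction

Connectivity augmentation asks for a cheap way to make an existing network survive more failures. The network may be large and highly connected while only a few new edges are needed, so their number $p$ is a natural parameter. A problem is **fixed parameter tractable** in $p$ if it has an algorithm with running time $f(p)\cdot n^{O(1)}$, where throughout $n^{O(1)}$ denotes a polynomial in the input size. It has a **polynomial kernel** if every instance of its decision version can be turned, in polynomial time, into an equivalent instance of size $p^{O(1)}$.

A graph is **$k$-connected** if it has more than $k$ nodes and stays connected whenever fewer than $k$ nodes are deleted. It is **$k$-out-connected from $s$** if every other node is joined to $s$ by $k$ internally disjoint paths. We study the following problems, where $k\ge 2$ is part of the input and costs are non-negative integers.

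> **$k$-Connectivity Augmentation ($k$-CA)**
> *Input:* A $(k-1)$-connected graph $G_0=(V,E_0)$ with $n>k$ nodes, a set $E$ of edges on $V$ (the **links**) with costs $c$, and an integer $p$.
> *Output:* A cheapest $J\subseteq E$ with $|J|\le p$ for which $G_0\cup J$ is $k$-connected, if there is one.

> **$k$-Out-Connectivity Augmentation ($k$-OCA)**
> *Input:* A graph $G_0$ that is $(k-1)$-out-connected from $s$, and $E,c,p$ as above.
> *Output:* A cheapest $J\subseteq E$ with $|J|\le p$ for which $G_0\cup J$ is $k$-out-connected from $s$, if there is one.

We first recall what is known. Polynomial kernels for $2$-CA were given by Guo and Uhlmann [7] for unit costs and by Marx and Végh [13] for general costs. The latter paper also treats increasing the edge connectivity by one, which Basavaraju et al. [1] then solved in time $9^p\cdot n^{O(1)}$. Nutov [14] stated the same bound for $k$-OCA, and derived from it an exact algorithm for $3$-CA and ratio $2$ for $k=4,5$. We return to this result below.

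Recent work allows an arbitrary graph $G_0$. For unit costs, Carmesin and Ramanujan [3] obtained time $p^{O(p)}\cdot n^{O(1)}$ for $k\le4$, and Korhonen and Thorup [12] obtained $(p+k)^{O(p)}\cdot n^{O(1)}$ for all $k$. Koana and Kumabe [10] gave a single exponential algorithm for $k=2$ that is pseudo-polynomial in the costs.

To our knowledge, it was open whether $k$-CA is fixed parameter tractable in $p$ alone, even for unit costs. For general costs this was open already for $k=4$. We prove the following.

**Theorem 1.** *$k$-CA and $k$-OCA admit deterministic algorithms with running time $\min\{p,k\}^{O(p)}\cdot n^{O(1)}$. Moreover, $k$-CA has a polynomial kernel in the parameter $p$ alone.*

The part of Theorem 1 that does not involve $k$ holds in an abstract setting. A **biset** $\mathbb A=(A,A^+)$ consists of an inner part $A$ and an outer part $A^+$, with $A\subseteq A^+\subseteq V$. Its **boundary** is $\partial\mathbb A=A^+\setminus A$, its **co-set** is $A^*=V\setminus A^+$, and its **co-biset** is $\mathbb A^*=(A^*,V\setminus A)$. It is **proper** if $A,A^*\neq\emptyset$. All our families consist of proper bisets. Inclusion, intersection and union are taken in both coordinates.

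Bisets $\mathbb A,\mathbb B$ **cross** if $A\cap B$ and $A^*\cap B^*$ are non-empty. A family is **crossing** if it contains the intersection and union of any two members that cross. It is **symmetric** if it is closed under taking co-bisets. An edge **covers** $\mathbb A$ if it joins $A$ to $A^*$. We write $\mathcal F^I$ for the members of $\mathcal F$ covered by no edge of $I$, and
$$\mathcal F(u,v)=\{\mathbb A\in\mathcal F: u\in A,\ v\in A^*\}.$$
If $\mathcal F$ is crossing, then $\mathcal F(u,v)$ is closed under intersection and union. An edge that covers $\mathbb A\cap\mathbb B$ or $\mathbb A\cup\mathbb B$ also covers $\mathbb A$ or $\mathbb B$. Hence $\mathcal F^I$ is symmetric and crossing whenever $\mathcal F$ is.

> **Crossing Biset Family Cover**
> *Input:* A symmetric crossing biset family $\mathcal F$ on $V$, links $E$ with costs $c$, and an integer $p$.
> *Output:* A cheapest $J\subseteq E$ with $|J|\le p$ that covers every member of $\mathcal F$, if there is one.

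The family is given implicitly. We assume that for any edge set $I$ and nodes $u,v$, we can find in polynomial time the minimal member of $\mathcal F^I(u,v)$, or learn that this family is empty.

In a $k$-CA instance, call a proper biset **tight** if its boundary has $k-1$ nodes and no edge of $G_0$ covers it. Then $G_0\cup J$ is $k$-connected exactly when $J$ covers all tight bisets. The tight family is symmetric. It is crossing because $G_0$ is $(k-1)$-connected and
$$|\partial\mathbb A|+|\partial\mathbb B|=|\partial(\mathbb A\cap\mathbb B)|+|\partial(\mathbb A\cup\mathbb B)|.$$
Each query takes one maximum flow computation in $G_0\cup I$. So the next theorem applies to $k$-CA.

**Theorem 2.** *Given an instance of Crossing Biset Family Cover, one can compute in polynomial time a set of at most $16p^6$ links that contains an optimal solution, if a solution exists. Hence the problem is solvable in time $p^{O(p)}\cdot n^{O(1)}$.*

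**Corollary 3.** *For every $k\geq 1$, a cheapest set of at most $p$ directed links that raises the node connectivity, or the edge connectivity, of a digraph from $k-1$ to $k$ can be found in time $p^{O(p)}\cdot n^{O(1)}$.*

The case $k=1$ is Strong Connectivity Augmentation. It was shown to be fixed parameter tractable by Klinkby, Misra and Saurabh [9], and Koana and Kumabe [11] gave a $9^p\cdot n^{O(1)}$ algorithm and a polynomial kernel.

For $k$-OCA, the running time in Theorem 1 is larger than the one stated in [14]. However, the reduction used in the September 2022 arXiv version of that paper is incorrect. (We have not examined the proof in the proceedings version.) There a biset is tight if $s\in A^*$ and its boundary nodes and covering edges number $k-1$ in total. The neighbors of $s$ in the "separability graph" are the links that lie in the outer part of no tight biset. The key lemma asserts that, for a feasible $J$, this graph connects every minimal tight biset to $s$.

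For a counterexample, let $k=4$ and let $G_0$ be the wheel with hub $s$ and rim $u,x,v,y$. The set $J=\{uv,xy\}$ is feasible, since $G_0\cup J=K_5$. The bisets $(\{x\},\{x,u,v\})$ and $(\{u\},\{u,x,y\})$ are tight in the above sense, so $s$ is isolated in the separability graph.

We therefore use no result of [14]. Our last theorem shows what a bound of the form $9^p\cdot n^{O(1)}$ would entail. A **binary CSP** has variables with values in $[d]=\{1,\dots,d\}$, and constraints that each list the allowed value pairs of two variables.

**Theorem 4.** *A binary CSP with $m$ constraints and $2\le d\le\sqrt m$ can be transformed, in time $2^{O(m+d^3\log d)}$, into $2^{O(m)}$ unit cost $k$-CA instances with*
$$p=O(m),\qquad k=2^{O(d^3\log d)},\qquad n=O(km),$$
*such that the CSP is satisfiable if and only if one of the instances has a solution. The same holds for $k$-OCA.*

For $d=\lfloor m^{1/4}\rfloor$, a $p^{o(p)}\cdot n^{O(1)}$ algorithm for either problem would thus solve such CSPs in time $d^{o(m)}$. A $9^p\cdot n^{O(1)}$ algorithm would solve them in time $2^{O(m)}$. We know of no such CSP algorithms, but Theorem 4 is only a reduction and does not rule them out.

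Two questions remain open. One is whether $k^{O(p)}$ in Theorem 1 can be lowered to $(\log k)^{O(p)}$ for large $k$. The other is whether tractability in $p$ alone persists when $G_0$ is not $(k-1)$-connected.

Section 2 proves Theorem 2 and its consequences, Section 3 completes the proof of Theorem 1, and Section 4 proves Theorem 4.

We end the introduction with the origins of our methods and some related work. Shortening and merging links until they end at a few special places is the strategy of Marx and Végh [13] for trees and cacti. Koana and Kumabe [11] split a solution into paths between terminals by Mader's splitting theorem, and keep a cheapest path of each length. Our Lemma 6 supplies such a merging step for arbitrary symmetric crossing families. Taking terminals from the minimal members of the family follows [1, 14].

When all edges are available at unit cost, $k$-CA is solvable in polynomial time, by Végh [15] for graphs and by Frank and Jordán [4] for digraphs. For constant factor approximation of $k$-CA, see Belgi and Nutov [2].

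## 2 Covering crossing biset families (Theorem 2)

Let $\mathcal F\ne\emptyset$ be symmetric and crossing. Replace the cost $c(e_i)$ of the $i$-th link by $2^{|E|+1}c(e_i)+2^i$. Costs are now positive, distinct link sets have distinct costs, and the optimal solution is also optimal for the original costs.

A **core** is an inclusion minimal member of $\mathcal F$. The cores can be computed, since they are the minimal bisets among the minimal members of the families $\mathcal F(u,v)$. Each $\mathcal F(u,v)$ contains at most one core, so an edge covers at most two. If there are more than $2p$ cores, there is no solution.

Otherwise, pick one node from the inner part of each core. This gives a set $T$ of at most $2p$ **terminals**, and by symmetry
$$T\cap A\neq\emptyset\quad\text{and}\quad T\cap A^*\neq\emptyset\qquad\text{for all }\mathbb A\in\mathcal F. \tag{1}$$

Let $\mathbb M(a,b,v)$ be the minimal member of $\mathcal F(a,v)$ whose outer part contains $b$, if there is one, and let $M(a,b,v)$ be its inner part. It is computable, being the minimal member of $\mathcal F^{\{ab\}}(a,v)$. Here $b=a$ is allowed, and a loop covers nothing.

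An edge set $P$ **implies** the edge $uv$ if $P$ covers $\mathcal F(u,v)$. By symmetry, $P$ then covers every member that $uv$ covers. Implying one edge is a shortest path problem. This is essentially standard, but we need a version with a bound on the number of links.

**Lemma 5.** *Given $a,v,\ell$, a cheapest set of at most $\ell$ links that covers $\mathcal F(a,v)$ can be found in polynomial time, if one exists.*

*Proof.* Write $\mathbb M_y=\mathbb M(a,y,v)$, and call $y$ a *target* if $\mathbb M_y$ does not exist. Define a digraph $D_{a,v}$ on $V$ as follows. For each non-target $y$ and each link $xz$ with $x\in M_y$, add an arc $y\to z$ labelled by this link. We claim that $P\subseteq E$ covers $\mathcal F(a,v)$ if and only if the arcs with labels in $P$ contain a path from $a$ to a target.

Suppose that $P$ does not cover some $\mathbb A\in\mathcal F(a,v)$. If $y\in A^+$, then $\mathbb M_y$ exists and $\mathbb M_y\subseteq\mathbb A$. So every arc leaving $y$ with a label in $P$ ends in $A^+$. As $a\in A^+$, no target is reachable. Conversely, if no target is reachable, the union of the $\mathbb M_y$ over all reachable $y$ is a member of $\mathcal F(a,v)$ that $P$ does not cover. This proves the claim.

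Next, such a path with the fewest arcs has distinct labels. Otherwise some link $xz$ labels an arc $y\to z$ with $x\in M_y$, and also a later arc entering $x$. Then $\mathbb M_x$ exists and $\mathbb M_x\subseteq\mathbb M_y$. So the path continues after $x$, and its next arc could have been taken directly from $y$, a contradiction.

It therefore suffices to find a cheapest path with at most $\ell$ arcs from $a$ to a target, which the Bellman–Ford algorithm does. ∎

The next lemma is the main step. It says that an edge of a cover can be merged with another edge, unless its end is determined by terminals.

**Lemma 6.** *Let $F$ be a set of edges on $V$ that covers $\mathcal F$, and let $e=uv\in F$ be such that $F-e$ does not. Let $\mathbb Z$ be the minimal member of $\mathcal F^{F-e}(u,v)$. Then at least one of the following holds.*

*(i) There is $f=xy\in F-e$ such that $\{e,f\}$ implies $xv$ and $F-e-f+xv$ covers $\mathcal F$.*

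*(ii) For every $a\in Z$ there is $b\in T$ such that $\mathbb M(a,b,v)$ exists, $\mathbb M(a,b,v)\subseteq\mathbb Z$, and $u\in M(a,b,v)$.*

*Proof.* Suppose that (ii) fails for $a$. For every $b\in T\cap Z^+$, the biset $\mathbb M(a,b,v)$ exists and is contained in $\mathbb Z$. The union $\mathbb B$ of these bisets satisfies
$$\mathbb B\in\mathcal F,\qquad \mathbb B\subseteq\mathbb Z,\qquad u\notin B,\qquad T\cap B^*\subseteq Z^*. \tag{2}$$
From now on let $\mathbb B$ be a maximal biset satisfying (2). Neither end of $e$ lies in $B$, so some $f=xy\in F-e$ has $x\in B$ and $y\in B^*$. Since $x\in Z$ and $f$ does not cover $\mathbb Z$, we have $y\notin Z^*$.

We first show that $\{e,f\}$ implies $xv$. Let $\mathbb A\in\mathcal F(x,v)$ be uncovered by $e$, so that $u\notin A$. The bisets $\mathbb A,\mathbb B,\mathbb Z$ all belong to $\mathcal F(x,v)$, and hence so does $(\mathbb A\cap\mathbb Z)\cup\mathbb B$. This biset satisfies (2), so it equals $\mathbb B$. Thus $B^*\subseteq A^*\cup Z^*$. It follows that $y\in A^*$, and $f$ covers $\mathbb A$.

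Now suppose that $F-e-f+xv$ does not cover some $\mathbb A\in\mathcal F$. If $f$ does not cover $\mathbb A$ either, then up to taking the co-biset we have $\mathbb A\in\mathcal F^{F-e}(u,v)$. Then $x\in Z\subseteq A$, so $xv$ covers $\mathbb A$, a contradiction.

Hence we may assume that $x\in A$ and $y\in A^*$, and consequently $v\notin A^*$. The bisets $\mathbb A$ and $\mathbb B$ cross, so by (1) the co-set $A^*\cap B^*$ of their union contains a terminal. By (2) this terminal lies in $Z^*$. Therefore $\mathbb A$ and $\mathbb Z$ cross, and $\mathbb A\cup\mathbb Z\in\mathcal F^{F-e-f}$. Its co-set $A^*\cap Z^*$ contains none of $u,v,x,y$. So $F$ does not cover it, again a contradiction. ∎

Assume that a solution exists, and let $J$ be the optimal one.

**Definition 7.** A **scheme** is a cover $F$ of $\mathcal F$ by edges on $V$, not necessarily links, together with a partition of $J$ into non-empty sets $P_e$, $e\in F$, such that $P_e$ implies $e$. A scheme is **shortest** if $|F|$ is minimum.

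The set $J$, partitioned into singletons, is a scheme. In a scheme $F-e$ is never a cover, since otherwise $J\setminus P_e$ would be a cheaper solution. If Lemma 6(i) holds, then assigning $P_e\cup P_f$ to $xv$ gives a scheme with fewer edges. So *in a shortest scheme, Lemma 6(ii) holds at both ends of every edge.*

For $a,b,a',b'\in T$ put
$$\mathcal R(a,b,a',b')=\mathcal F^{\{ab,\,a'b'\}}(a,a')=\{\mathbb A\in\mathcal F: a\in A,\ b\in A^+,\ a'\in A^*,\ b'\notin A\}.$$

**Lemma 8.** *For every edge $e$ of a shortest scheme there are $a,b,a',b'\in T$ such that $P_e$ is the cheapest cover of $\mathcal R(a,b,a',b')$ by at most $|P_e|$ links.*

*Proof.* Let $e=uv$, and let $\mathbb Z$ and $\mathbb Z'$ be the minimal members of $\mathcal F^{F-e}(u,v)$ and $\mathcal F^{F-e}(v,u)$. Choose terminals $a\in Z$ and $a'\in Z'$. Let $b,b'$ be given by Lemma 6(ii) at the two ends of $e$, and put $\mathcal R=\mathcal R(a,b,a',b')$. We claim that
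$$\mathcal F^{F-e}(u,v)\subseteq\mathcal R\subseteq\mathcal F(u,v).$$

Every $\mathbb A\in\mathcal F^{F-e}(u,v)$ satisfies $\mathbb Z\subseteq\mathbb A$ and $\mathbb Z'\subseteq\mathbb A^*$, which gives the first inclusion. In particular $\mathbb Z\in\mathcal R$. If $\mathbb A\in\mathcal R$, then $\mathbb A\cap\mathbb Z$ belongs to $\mathcal R$ and has $v$ in its co-set. So it contains $\mathbb M(a,b,v)$, and thus $u\in A$. Symmetrically $v\in A^*$, which gives the second inclusion.

By the second inclusion, $P_e$ covers $\mathcal R$. By the first, $(J\setminus P_e)\cup P$ covers $\mathcal F$ whenever $P$ covers $\mathcal R$. A cheaper such $P$ with $|P|\le|P_e|$ would contradict the optimality of $J$. ∎

To prove Theorem 2, apply Lemma 5 to $\mathcal F^{\{ab,a'b'\}}(a,a')$ for all $a,b,a',b'\in T$ and all $1\le\ell\le p$. Let $E'$ be the union of the covers found. Then $|E'|\le(2p)^4p^2$. Cheapest covers are unique, so Lemma 8 gives $J\subseteq E'$. Trying all subsets of $E'$ of size at most $p$ takes time $p^{O(p)}\cdot n^{O(1)}$. Theorem 2 follows.

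We now derive three consequences.

**The kernel.** Consider the question whether a solution of cost at most $\beta$ exists, for the original costs. By (1), a subset of $E'$ covers $\mathcal F$ exactly when it covers $\mathcal F(a,a')$ for all $a,a'\in T$. By the proof of Lemma 5, these are reachability conditions in the digraphs $D_{a,a'}$. We need only the arcs labelled by $E'$, and only the nodes that are terminals or ends of links in $E'$. These data have size $p^{O(1)}$.

Frank and Tardos [5] compute in polynomial time, from $w\in\mathbb Q^r$ and an integer $N$, a vector $\bar w\in\mathbb Z^r$ with $\|\bar w\|_\infty\le2^{4r^3}N^{r(r+2)}$ such that $w\cdot z$ and $\bar w\cdot z$ have the same sign for all integer vectors $z$ with $\|z\|_1<N$. Taking $w=(c|_{E'},\beta)$ and $N=p+2$ reduces the numbers to $p^{O(1)}$ bits.

We obtain an equivalent instance, of size $p^{O(1)}$, of a problem in NP. Since $2$-CA is NP-hard [6], a polynomial time reduction maps it back to an augmentation instance of size $p^{O(1)}$.

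**From $k$-OCA to $k$-CA.** Replace $s$ by a clique $K$ that has a separate end for each edge and each link at $s$, and $k$ further nodes. We claim that for $j\le k$ and $J\subseteq E$, the graph $G_0\cup J$ is $j$-out-connected from $s$ if and only if the modified graph is $j$-connected.

Indeed, $j$ internally disjoint $vs$-paths correspond to $j$ paths from $v$ to $K$ that share only $v$. If these exist for all $v\notin K$, then deleting fewer than $j$ nodes leaves every node connected to the rest of $K$. The converse is the fan version of Menger's Theorem. Taking $j=k-1$ and $j=k$ reduces $k$-OCA to $k$-CA with the same $k$, $p$ and costs.

**Digraphs (Corollary 3).** For node connectivity, the directed links must cover the proper bisets with $|\partial\mathbb A|=k-1$ and no arc from $A$ to $A^*$. For edge connectivity, they must cover the proper bisets $(A,A)$ with exactly $k-1$ leaving arcs. Here a link covers $\mathbb A$ if it goes from $A$ to $A^*$. Both families are crossing, by submodularity.

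Take two copies $V',V''$ of $V$. Represent $\mathbb A$ by the biset whose inner part is the copy of $A$ in $V'$ and whose co-set is the copy of $A^*$ in $V''$, and add all co-bisets. A representing biset never crosses one of the added co-bisets, so the new family is symmetric and crossing. A link from $u$ to $v$ becomes the undirected link $u'v''$. Each query asks for a minimal or a maximal minimum cut between two nodes, so Theorem 2 applies.

## 3 A single exponential algorithm for fixed $k$ (Theorem 1)

It remains to solve $k$-CA in time $k^{O(p)}\cdot n^{O(1)}$. We first confine the ends of a scheme to $O(k^4p)$ nodes. We then order its edges so that only $k^{O(p)}$ families $\mathcal F^I$ can arise along the way.

Let $\mathcal F$ be the tight family, and keep $T$, $J$ and the perturbed costs from Section 2. The boundary of a tight biset is the set of neighbors of its inner part. So we identify it with its inner part and speak of **tight sets**.

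Let $M(u,v)$ be the minimal member of $\mathcal F(u,v)$. We will often use that
$$w\in M(u,v)^*\quad\Longrightarrow\quad M(u,w)=M(u,v). \tag{3}$$
Indeed, $M(u,w)\subseteq M(u,v)$ by minimality. Hence $v\in M(u,w)^*$, which gives the reverse inclusion.

Number the nodes. Write $u\prec_v u'$ if $M(u,v)\subsetneq M(u',v)$, or if these sets are equal and $u<u'$. For $Z\in\mathcal F(u,v)$, say that $u$ is **$v$-maximal in $Z$** if no $u'\in Z$ has $u\prec_v u'$.

**Definition 9.** A node $u$ is **critical** if there is a node $v$ with $\mathcal F(u,v)\ne\emptyset$ and the following property. For every $a\in T\cap M(u,v)$ there is $b\in T$ such that $M(a,b,v)$ exists and contains $u$ as a $v$-maximal node. Let $S$ be the set of critical nodes.

The set $S$ can be computed in polynomial time directly from the definition.

**Lemma 10.** *Some scheme has all ends of its edges in $S$.*

*Proof.* Among the shortest schemes, minimize $\sum_{uv\in F}|\mathcal F(u,v)|$. Subject to that, maximize the sum of the numbers of all edge ends. Let $e=uv\in F$ and let $Z$ be as in Lemma 6.

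Suppose that $u\prec_v u'$ for some $u'\in Z$. Then
$$\mathcal F^{F-e}(u,v)\subseteq\mathcal F(u',v)\subseteq\mathcal F(u,v),$$
so replacing $uv$ by $u'v$ gives a scheme. Either the second inclusion is strict, or it is an equality and $u<u'$. Both cases contradict our choice.

Thus $u$ is $v$-maximal in $Z$, and hence in every tight subset of $Z$ that contains $u$. As $M(u,v)\subseteq Z$, Lemma 6(ii) shows that $u$ is critical. The same argument applies to $v$. ∎

**Lemma 11.** *$|S|\le24k^4|T|$.*

*Proof.* For each $u\in S$ fix a node $v_u$ as in Definition 9, and put $Y_u=M(u,v_u)$. These sets are distinct. Indeed, if $Y_u=Y_{u'}$ with $u<u'$, then (3) gives $u\prec_{v_u}u'$, and $u'$ lies in every member of $\mathcal F(u,v_u)$. This contradicts the choice of $v_u$.

*Finding a chain.* The digraph on $S$ with an arc $u\to u'$ whenever $u'\in\partial Y_u$ has out-degrees below $k$. So it has an independent set of size at least $|S|/(2k)$; a similar step is used in [12]. Fix any $k$ nodes of $V$. Every boundary misses one of them. Hence there are a node $r$ and an independent set $S'$ with $|S'|\ge|S|/(4k^2)$ such that either $r\in Y_u^*$ for all $u\in S'$, or $r\in Y_u$ for all $u\in S'$.

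Let $L_u$ be the one of $Y_u,Y_u^*$ that does not contain $r$. We claim that $\{L_u:u\in S'\}$ is laminar. Consider distinct $u,u'\in S'$ with $Y_u^*\cap Y_{u'}^*\neq\emptyset$.

- If $u\in Y_{u'}$, then $Y_u\subseteq Y_{u'}$ by (3). Likewise, if $u'\in Y_u$, then $Y_{u'}\subseteq Y_u$.
- Otherwise independence gives $u\in Y_{u'}^*$ and $u'\in Y_u^*$. Then $Y_u=M(u,u')\subseteq Y_{u'}^*$ by (3).

So whenever the co-sets meet, $Y_u$ and $Y_{u'}$ are nested or disjoint. If $r$ lies in all the co-sets, this is the claim. If $r$ lies in all the $Y_u$, it shows that any two co-sets are disjoint or nested, which is again the claim.

The sets $T\cap L_u$ are non-empty and laminar, so they take at most $2|T|$ values. The $L_u$ with a common value form a chain. Along this chain $T\cap\partial L_u$ can only grow, so it takes at most $k$ values. We obtain critical nodes $u_1,\dots,u_m$, with $v_i=v_{u_i}$ and $Y_i=Y_{u_i}$, such that
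$$m\ge\frac{|S|}{8k^3|T|},\qquad Y_1\subsetneq\dots\subsetneq Y_m,\qquad T\cap Y_1^*=\dots=T\cap Y_m^*.$$

*Bounding the chain.* It suffices to prove $m\le3k$, so assume $h=m-2k\ge1$. Fix $a\in T\cap Y_1$. For each $i$, choose $b_i\in T$ such that $u_i$ is $v_i$-maximal in $Z_i=M(a,b_i,v_i)$. Note that $Y_i\subseteq Z_i$.

We claim that $u_j\notin Z_i$ for $i<j$. Suppose otherwise, and take a terminal $w\in Z_i^*$. It lies in $Y_i^*$, hence in $Y_j^*$, and it also lies in $M(u_j,v_i)^*$. By (3),
$$M(u_j,v_i)=M(u_j,w)=Y_j\supsetneq Y_i.$$
So $u_i\prec_{v_i}u_j$, a contradiction.

Thus $Z_1,\dots,Z_h$ contain $a$ and avoid the $2k$ nodes $u_{h+1},\dots,u_m$. Any two tight sets with these properties cross, since their boundaries together have fewer than $2k$ nodes. So such sets are closed under intersection and union.

The terminals $b_1,\dots,b_h$ are distinct. Indeed, if $b_i=b_j$ with $i<j$, then $Z_i\cap Z_j$ is a member of $\mathcal F(a,v_j)$ with $b_j$ in its outer part. It misses $u_j$, contrary to the minimality of $Z_j$.

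Let $Z=Z_1\cup\dots\cup Z_h$, and choose $j>h$ with $u_j\in Z^*$. Then $Z\cap Y_j^*=\emptyset$, because a node $w$ in this intersection would give $a\in Y_j=M(u_j,w)\subseteq Z^*$.

For $2\le i\le h$ we have $b_i\notin Y_1^+$, since otherwise $Y_i\subseteq Z_i\subseteq Y_1$. So $b_i\in T\cap Y_1^*\subseteq Y_j^*$, and hence $b_i\notin Z$. As $b_i\in Z^+$, we get $b_i\in\partial Z$. Therefore $h-1\le k-1$, and $m\le3k$. ∎

By a theorem of Halin [8], every edge-minimal $(k-1)$-connected graph has a node of degree $k-1$. Take such a spanning subgraph of $G_0$, such a node $s$, and let $W$ be the set of its $k-1$ neighbors in the subgraph. Put
$$\mathcal A=\{A\in\mathcal F:s\in A^*\},\qquad\mathcal B=\{A\in\mathcal F:s\in\partial A\}.$$
For $A\in\mathcal B$, deleting $\partial A\setminus\{s\}$ leaves the subgraph connected. Hence:

(∗) If $A\in\mathcal B$, and a non-empty set $U\subseteq V\setminus\partial A$ has no neighbor outside $U\cup\partial A$, then $U$ meets $W$.

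A node is **settled** by an edge set $I$ if it lies in no member of $\mathcal A^I$. We call $I$ **anchored** if each of its edges has an end settled by $I$.

**Lemma 12.** *As $I$ ranges over the anchored sets of at most $p$ edges on $S$, the family $\mathcal F^I$ takes $k^{O(p)}$ values.*

*Proof.* By symmetry, $\mathcal F^I$ is determined by $\mathcal A^I$ and $\mathcal B^I$. We count these separately, using Lemma 11 and the fact that a set of size $k^{O(1)}p$ has $k^{O(p)}$ subsets of size at most $2p$.

*The families $\mathcal A^I$.* Let $R\subseteq S$ be the set of settled ends of edges of $I$, and let $I'$ be the set of edges of $I$ with an unsettled end. Then $\mathcal A^I$ consists of the members of $\mathcal A$ that avoid $R$ and are not covered by $I'$.

Let $uv\in I'$ with $v$ unsettled, so that $u\in R$. The union $H_v$ of all members of $\mathcal A$ that contain $v$ and avoid $R$ is tight, and it depends only on $R$ and $v$. Some $A\in\mathcal A^I$ contains $v$, so $u\in A^+\subseteq H_v^+$. As $u\notin H_v$, we get $u\in\partial H_v$. Thus, given $R$, the set $I'$ is chosen from a list of at most $k|S|$ edges. This leaves $k^{O(p)}$ choices for $(R,I')$.

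*The families $\mathcal B^I$.* For distinct $x,y\in W$ we have $\mathcal F(x,y)\subseteq\mathcal B$. Define a preorder on $V$ by writing $u\le_{xy}u'$ if every member of $\mathcal F(x,y)$ that contains $u'$ also contains $u$. We show that its antichains have fewer than $2k$ elements.

Let $u_1,\dots,u_t$ be pairwise incomparable, with $t\ge2$. Taking intersections, we find for each $i$ a member of $\mathcal F(x,y)$ that contains $u_i$ and no other $u_j$, and also a member containing none of them. Let $A$ be the largest member containing none of them. Taking unions with $A$, we get members $A_i\supseteq A$ that contain $u_i$ and no other $u_j$.

By the maximality of $A$, the non-empty sets $U_i=A_i\setminus A$ are pairwise disjoint. If $U_i$ misses $\partial A$, then $\partial A\subseteq\partial A_i$, so these boundaries are equal. In that case $U_i=A_i\cap A^*$ meets $W$ by (∗). So every $U_i$ meets $\partial A\cup W$, and $t\le2k-2$.

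By Dilworth's Theorem we can fix, for each $x,y$, a partition of $V$ into at most $2k$ chains of $\le_{xy}$. Order each chain linearly, breaking ties arbitrarily.

Orient the edges of $I$ arbitrarily, and discard those that cover no member of $\mathcal B$. For a remaining edge $uv$, the family $\mathcal B(u,v)$ is closed under intersection and union. By (∗) we can choose $x\in W$ in its smallest member and $y\in W$ in the co-set of its largest member. Then $\mathcal B(u,v)\subseteq\mathcal F(x,y)$. The *type* of $uv$ consists of $x$, $y$, the $\le_{xy}$-chain of $u$, and the $\le_{yx}$-chain of $v$. There are at most $4k^4$ types.

If $uv$ and $u'v'$ have the same type, with $u\le u'$ and $v\le v'$ in their chains, then $\mathcal B(u',v')\subseteq\mathcal B(u,v)$. So $u'v'$ can be discarded without changing $\mathcal B^I$. When no such pair is left, the edges of each type match their tails in increasing order to their heads in decreasing order. They are therefore determined by their set of tails and their set of heads.

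Hence $\mathcal B^I$ is determined by a set of at most $2p$ triples (type, tail or head, node of $S$). There are at most $8k^4|S|$ such triples, which gives $k^{O(p)}$ possibilities. ∎

**Lemma 13.** *Let $F$ cover $\mathcal F$ and let $I\subsetneq F$. Then some $e\in F\setminus I$ has an end settled by $I+e$.*

*Proof.* If $\mathcal A^I=\emptyset$, any edge will do. Otherwise let $H$ be a maximal member of $\mathcal A^I$, and let $e=uv\in F\setminus I$ cover it, with $u\in H$. Every member of $\mathcal A^I$ containing $u$ crosses $H$, so by maximality it lies in $H$. It is therefore covered by $e$. ∎

The algorithm fills tables $0,1,\dots,p$ in this order. An entry of table $j$ is a pair $(I,Q)$, where $I$ is an anchored set of at most $j$ edges on $S$, and $Q$ is a set of at most $j$ links that implies every edge of $I$.

1. Table $0$ holds $(\emptyset,\emptyset)$.
2. Consider each entry $(I,Q)$ of table $j$, each edge $e$ on $S$ with an end settled by $I+e$, and each $1\le\ell\le p-j$. By Lemma 5, find the cheapest set $P$ of at most $\ell$ links that implies $e$. If it exists, insert $(I+e,Q\cup P)$ into table $j+\ell$.
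3. Among the entries of a table that have the same family $\mathcal F^I$, keep only one with the smallest $c(Q)$.
4. Return the cheapest $Q$ over all entries with $\mathcal F^I=\emptyset$. If there is none, report that there is no solution.

A node $u$ is settled exactly when $\mathcal F^I(u,s)=\emptyset$. The family $\mathcal F^I$ is identified by the set of pairs $uv$ with $\mathcal F^I(u,v)=\emptyset$, since it consists of the members that none of these pairs covers. So each step takes polynomial time per entry, and by Lemma 12 the total time is $k^{O(p)}\cdot n^{O(1)}$.

Any returned set is a solution. To see that it is optimal, take the scheme of Lemma 10 and order its edges $e_1,e_2,\dots$ by repeated use of Lemma 13. Both the admissibility of $e$ in step 2 and the family $\mathcal F^{I+e}$ depend on $I$ only through $\mathcal F^I$. By induction on $i$, table $|P_{e_1}|+\dots+|P_{e_i}|$ has an entry with family $\mathcal F^{\{e_1,\dots,e_i\}}$ and cost at most $c(P_{e_1})+\dots+c(P_{e_i})$. For the last $i$ this is a solution of cost at most $c(J)$.

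We run this algorithm when $k\le p$, and the algorithm of Section 2 otherwise. Together with the kernel and the reduction from $k$-OCA in Section 2, this proves Theorem 1.

## 4 Reduction from binary constraint satisfaction (Theorem 4)

We first build graphs whose tight sets form disjoint chains, with a prescribed interaction between the chains.

**Lemma 14.** *Let $\Gamma$ be a simple graph on $q$ nodes with degrees at most $\Delta$, where $\Delta\ge1$, and let each edge $ij$ have a rank $r(ij)\in[L]$. Put $k=2(\Delta+1)^{L+1}+1$. One can construct a $(k-1)$-connected graph $G_0$ on $O(kq)$ nodes, with nodes $s$ and $z_{i,a}$ for $i\in V(\Gamma)$ and $0\le a\le L$, such that:*

*(i) The tight sets are the members of $q$ chains $A_{i,0}\subset\dots\subset A_{i,L}$ and their co-sets, and $s\in A_{i,a}^*$ for all $i,a$.*

*(ii) Among the chain members, the edge $z_{i,a}s$ covers exactly $A_{i,a},\dots,A_{i,L}$.*

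*(iii) If $ij$ has rank $r$ and $a,b<r$, then among the chain members $z_{i,a}z_{j,b}$ covers exactly $A_{i,a},\dots,A_{i,r-1}$ and $A_{j,b},\dots,A_{j,r-1}$.*

*Proof.* Let $\sigma_a=(\Delta+1)^a$. Take disjoint cliques $A_{i,L}$ with nested subsets $A_{i,a}$ of size $\sigma_a$. The nodes of $A_{i,a}\setminus A_{i,a-1}$ have *level* $a$, where $A_{i,-1}=\emptyset$, and $z_{i,a}$ is one of them. For each edge $ij$ of rank $r$, join $A_{i,L}$ completely to $A_{j,L}$, omitting the pairs in $A_{i,r-1}\times A_{j,r-1}$.

Let $\nu_{i,a}$ be the number of neighbors of $A_{i,a}$ so far. Then $\nu_{i,a}<\sigma_{L+1}=(k-1)/2$. Passing from $a-1$ to $a$ removes $\Delta\sigma_{a-1}$ neighbors and adds at most that many. So $\nu_{i,a}$ is non-increasing in $a$.

Add a clique $K$ consisting of $s$ and disjoint ordered sets $K_i$ of size $k-1$. Join each level $a$ node of $A_{i,L}$ to the first $k-1-\nu_{i,a}$ nodes of $K_i$. Now $A_{i,a}$ has exactly $k-1$ neighbors, and it has the same closed neighborhood as any of its level $a$ nodes.

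Every separation has a side $X$ that misses $K$. If $X$ meets two of the cliques $A_{i,L}$, it has more than $k-1$ neighbors in $K$. If $X\subseteq A_{i,L}$ has highest level $a$, it has $k-1+|A_{i,a}\setminus X|$ neighbors. This proves that $G_0$ is $(k-1)$-connected and that (i) holds. Parts (ii) and (iii) follow directly from the adjacencies. ∎

By (i), a link set makes this graph $k$-connected exactly when it makes it $k$-out-connected from $s$. So it suffices to treat $k$-CA.

**Normalizing the CSP.** Give each occurrence of a variable a left copy and a right copy. Join all copies of a variable by a cycle of equality constraints that alternates between left and right. Impose each original constraint twice, each time on the left copy of one of its occurrences and the right copy of the other. The result is an equivalent CSP with $N=2m$ left and $N$ right variables, whose constraints form three perfect matchings $C_1,C_2,C_3$.

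Split each $C_t$ into $\lceil N/d^2\rceil$ *groups* of at most $d^2$ constraints. Give the constraints of each group distinct indices $\gamma(e)\in[d^2]$.

**Guesses.** A *guess* assigns to each group $B$ a multiset of $|B|$ pairs from $[d]^2$, called its *tokens*. We require that the coordinatewise sum of all tokens of the groups in $C_t$ is the same for $t=1,2,3$. A group has at most $4^{d^2}$ possible multisets, so there are $2^{O(m)}$ guesses. We build one instance for each guess.

**The instance.** The nodes of $\Gamma$ are the $2N$ variables and the $3N$ tokens. Identify $[6]\times[d^2]\times[d]$, in lexicographic order, with $[L]$ for $L=6d^3$. The first coordinate is the *round*. The rounds of a left variable are $1,2,3$, and those of a right variable are $4,5,6$. The rounds of a token of $C_t$ are $t$ and $t+3$.

Let $e\in C_t$ be a constraint with left variable $x$ and right variable $y$. For each token $h=(h_1,h_2)$ of its group that satisfies $e$, add to $\Gamma$ the edges $xh$ and $yh$, with ranks
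$$r(xh)=(t,\gamma(e),h_1),\qquad r(yh)=(t+3,\gamma(e),h_2).$$
Groups are matchings, so $\Gamma$ is simple and has degrees at most $3d^2$. Let $G_0$ be the graph given by Lemma 14. There are two kinds of links.

- Let $wh$ be an edge of $\Gamma$ of rank $(\rho,\gamma(e),\alpha)$, where $w$ is a variable of $e\in C_t$. It gives a *round $\rho$ link* $z_{w,a}z_{h,b}$. Here $a=0$ if $t=1$, and otherwise $a=(\rho-1,\gamma(e'),\alpha)$, where $e'$ is the constraint of $C_{t-1}$ at $w$. Further, $b=0$ if $w$ is a left variable, and otherwise $b=(t,\gamma(e),h_1)$.
- Each node $i$ of $\Gamma$ has a *final link* $z_{i,(\rho,1,1)}s$, where $\rho$ is the last round of $i$.

Set $p=11N$. The values of $p,k,n$ and the construction time are as stated in Theorem 4.

**Correctness.** Suppose the CSP has a satisfying assignment. Give each constraint a token consisting of the values of its two variables. This is a guess, because each $C_t$ is a perfect matching. Choose all $5N$ final links, and the $6N$ links between each constraint's token and its two variables. In every chain, the first chosen link starts at level $0$, and each later one starts no higher than the rank of the preceding one. So all tight sets are covered.

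Conversely, suppose that some instance has a solution with at most $11N$ links. Only the final link of $i$ covers $A_{i,L}$. For each round $\rho$ of $i$, only round $\rho$ links at $i$ cover $A_{i,(\rho,1,1)-1}$. By counting, the solution consists of the final links and exactly one link at each node of $\Gamma$ in each of its rounds.

Consider two consecutive rounds of $i$, and let $r$ be the rank of the link used in the earlier one. Only the link of the later round can cover $A_{i,r}$, so it starts at level at most $r$. We apply this observation to tokens and then to variables.

Let a token $h$ be linked to the left variable of $e$ and to the right variable of $\hat e$, both in its group. The observation gives $\gamma(\hat e)\le\gamma(e)$. Within a group, both $h\mapsto e$ and $h\mapsto\hat e$ are bijections from tokens to constraints. So $\hat e=e$ for every token.

A variable receives values $\alpha_1,\alpha_2,\alpha_3$ from the tokens of its three rounds, and the observation gives $\alpha_1\ge\alpha_2\ge\alpha_3$. By the definition of a guess, the sum of $\alpha_t$ over the variables of one side does not depend on $t$. Hence $\alpha_1=\alpha_2=\alpha_3$ for every variable. These common values satisfy each constraint, since its token does. Theorem 4 follows.
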